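\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal P}

\begin{document}

\title{A short proof of the classification of metrizable and strictly metrizable theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang proved that, for $a\le b\le c$, the theta graph $\Theta_{a,b,c}$ is strictly metrizable exactly when $a\le2$, and that $\Theta_{3,3,3}$ is the only other metrizable theta graph. We give a short, self-contained proof. It shows that a consistent path system on any theta graph is strictly metrizable if and only if it avoids one configuration of six paths, which we call a twist. A twist needs two internal vertices on every arm, which settles the case $a\le2$. On $\Theta_{3,3,3}$, a system with a twist is induced by unit weights. A single explicit system gives both negative statements.
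\end{abstract}

\noindent\textbf{Keywords:} metrizable graph; consistent path system; theta graph; Ferrers relation; threshold graph.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05C12, 05C22, 05C38, 05C75.

\section{Introduction}

When the shortest paths of a weighted graph are unique, they form a \emph{consistent} system: one path is chosen for each pair of vertices, and subpaths of chosen paths are chosen. Cizma and Linial \cite{CL} asked which graphs satisfy the converse. They call a graph \emph{metrizable} if each consistent system on it consists of shortest paths for some positive edge weights, and \emph{strictly metrizable} if ties can always be avoided.

Unique shortest paths had been studied by Bodwin \cite{Bodwin} in the setting of partial path systems. For full systems, Cizma and Linial showed that outerplanar graphs are strictly metrizable and that both properties pass to topological minors \cite{CL}. Chudnovsky, Cizma, and Linial described the structure of large metrizable graphs \cite{CCL1} and proved that strict metrizability passes to minors \cite{CCL2}. One of the basic families in both papers is that of the theta graphs $\Theta_{a,b,c}$, in which two vertices $s,t$ are joined by three internally disjoint paths, the \emph{arms}, with $a$, $b$, and $c$ edges.

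It was shown in \cite{CL} that $\Theta_{3,3,4}$ is not metrizable, and in \cite{CCL2} that $\Theta_{3,3,3}$ is not strictly metrizable. The full classification, posed as an open problem in \cite{CL}, is due to Wang \cite{Wang}.

\begin{theorem}[Wang]\label{thm:main}
For positive integers $a\le b\le c$,
\begin{align*}
\Theta_{a,b,c}\text{ is metrizable}&\quad\Longleftrightarrow\quad a\le2\text{ or }(a,b,c)=(3,3,3),\\
\Theta_{a,b,c}\text{ is strictly metrizable}&\quad\Longleftrightarrow\quad a\le2.
\end{align*}
\end{theorem}

Liu, Zhang, and Li \cite{LZL} quote the first equivalence as an input to their recognition algorithm for metrizable graphs. The only earlier proof we know is Wang's, whose positive part has four cases. Systems that leave an edge unused are reduced to the outerplanar theorem. On $\Theta_{2,b,c}$, there is a direct construction when the chosen $s$--$t$ path is the arm of length two. When it is another arm, a long analysis of cuts in contracted cycle systems is used. The graph $\Theta_{3,3,3}$ has a further construction with two thresholds.

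We replace these cases by one construction, which works for all arm lengths and every choice of the $s$--$t$ path. It can fail only at a configuration of six paths that we call a \emph{twist} (Definition~\ref{def:twist}).

\begin{theorem}\label{thm:twist}
A consistent path system on a theta graph is strictly metrizable if and only if it has no twist.
\end{theorem}

Theorem~\ref{thm:main} follows in a few lines, and no earlier result on metrizability is used. The main step is Lemma~\ref{lem:three}, which treats the three arms symmetrically. It assigns coordinates to vertices one at a time, and it finds a twist if it gets stuck.

Several ingredients come from earlier work. The potentials along the arms, the division of an arm into a prefix, a middle, and a suffix, and the Ferrers relations between these parts are taken from Wang \cite{Wang}; a related treatment of the prefix and suffix appears in \cite[Lemma~4.3]{LZL}. The twist is modelled on the six-path certificate for $\Theta_{3,3,4}$ from \cite{CL}, as recorded in \cite[Proposition~2.7]{Wang}. The induction in Lemma~\ref{lem:three} is the removal of isolated or dominating vertices from the theory of threshold graphs \cite{CH}, where alternating cycles are the known obstruction to threshold completion \cite{HIP}. Our contribution is to show that the twist is the only obstruction on theta graphs, and to derive the classification from this.

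Section~2 fixes notation and proves the negative statements. Section~3 contains the two lemmas needed for the construction. Section~4 carries out the construction and proves both theorems, and Section~5 draws two consequences.

\section{Preliminaries and obstructions for theta graphs}

Paths are simple and are identified with their reversals. A \emph{weighting} $w$ assigns a positive number to each edge, and $w(H)$ is the total weight of a subgraph $H$. A \emph{geodesic} is a path of least weight between its ends.

\begin{definition}
A \emph{path system} $\cP$ prescribes a $u$--$v$ path $P_{u,v}$ for each pair of distinct vertices. It is \emph{consistent} if every subpath of a prescribed path is prescribed. A weighting \emph{induces} $\cP$ if every $P_{u,v}$ is a geodesic, and \emph{strictly induces} $\cP$ if every $P_{u,v}$ is the only $u$--$v$ geodesic. The system is \emph{(strictly) metrizable} if some weighting (strictly) induces it. A graph is \emph{(strictly) metrizable} if all its consistent systems are.
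\end{definition}

In a theta graph, the $s$--$t$ paths are the three arms, and the cycles are the three unions of two arms. (If $a=b=1$, the two parallel edges count as a cycle.) We order each arm $D$ from $s$ to $t$, and write $uDv$ for its subpath between $u$ and $v$. Vertices other than $s,t$ are \emph{internal}. For $u<v$ on $D$, every $u$--$v$ path other than $uDv$ has the form $uDsEtDv$, where $E$ is another arm.

Two vertices that lie on no common arm form a \emph{cross pair}. For a cross pair $u\in D$, $v\in E$, the two $u$--$v$ arcs of the cycle $D\cup E$ are
\[
 S(u,v)=uDsEv,\qquad T(u,v)=uDtEv.
\]
Every other $u$--$v$ path contains both $s$ and $t$.

Given a weighting $w$, the \emph{potential} of a vertex $v$ on an arm $D$ is
\[
 X_D(v)=w(sDv)-w(vDt).
\]
We drop the subscript when $v$ is internal. For $u<v$ on $D$,
\begin{equation}\label{eq:arm}
 w(uDv)=\tfrac12\bigl(X_D(v)-X_D(u)\bigr),
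\end{equation}
and for a cross pair $u,v$,
\begin{equation}\label{eq:cross}
 w(S(u,v))-w(T(u,v))=X(u)+X(v).
\end{equation}
Conversely, a strictly increasing function on $D$ with opposite values at $s$ and $t$ is the potential of a weighting of $D$: give each edge half the increment of the function along it.

\begin{definition}\label{def:twist}
A \emph{twist} of $\cP$ is a numbering $D_1,D_2,D_3$ of the arms, together with internal vertices $p_i<q_i$ of each $D_i$, such that
\[
 P_{p_i,q_{i+1}}=S(p_i,q_{i+1})
 \quad\text{and}\quad
 P_{q_i,p_{i+1}}=T(q_i,p_{i+1})
 \qquad(i=1,2,3).
\]
Here and below, these indices are read modulo $3$. See Figure~\ref{fig:twist}.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}
 \node (p1) at (90:1.3) {$p_1$};
 \node (q2) at (30:1.3) {$q_2$};
 \node (p3) at (-30:1.3) {$p_3$};
 \node (q1) at (-90:1.3) {$q_1$};
 \node (p2) at (-150:1.3) {$p_2$};
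 \node (q3) at (150:1.3) {$q_3$};
 \draw[thick] (p1)--(q2) (p3)--(q1) (p2)--(q3);
 \draw[thick,dashed] (q2)--(p3) (q1)--(p2) (q3)--(p1);
\end{tikzpicture}
\caption{The six pairs of a twist. Solid pairs are joined through $s$, and dashed pairs through $t$.}
\label{fig:twist}
\end{figure}

\begin{lemma}\label{lem:gaps}
If $w$ induces a system with a twist, then the three paths $p_iD_iq_i$ have equal weight, and $w$ does not induce the system strictly.
\end{lemma}

\begin{proof}
By \eqref{eq:cross},
\[
 X(p_i)+X(q_{i+1})\le0\le X(q_i)+X(p_{i+1}).
\]
By \eqref{eq:arm}, the weights $g_i=w(p_iD_iq_i)$ therefore satisfy $g_1\ge g_2\ge g_3\ge g_1$. If $w$ induced the system strictly, all these inequalities would be strict.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $3\le a\le b\le c$. Then $\Theta_{a,b,c}$ is not strictly metrizable, and if $c\ge4$ it is not metrizable.
\end{proposition}

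\begin{proof}
Number the arms $D_1,D_2,D_3$, and let $p_i$ be the first internal vertex of $D_i$. Put $P_{s,t}=D_1$, and join every other pair on a common arm along that arm. For a cross pair $u\in D_i$, $v\in D_{i+1}$, prescribe $S(u,v)$ if $u=p_i$ and $T(u,v)$ if $u>p_i$.

This system is consistent. A subpath lying in one arm is either $P_{s,t}$ itself or misses one of $s,t$, so it is prescribed. Any other subpath of a prescribed $S(p_i,v)$ has the form $S(p_i,v')$, and any other subpath of a prescribed $T(u,v)$ has the form $T(u',v')$ with $u'\ge u>p_i$. These are prescribed too.

Every choice of internal vertices $q_i>p_i$ gives a twist, so the system is not strictly metrizable by Lemma~\ref{lem:gaps}. If $c\ge4$, then some arm, say $D_j$, offers two choices of $q_j$. Keep the other two $q_i$ fixed. By the same lemma, an inducing weighting would give $p_jD_jq_j$ the same weight for both choices, which contradicts positivity.
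\end{proof}

\section{A cycle test and Ferrers representations}

The first lemma is a standard minimal-counterexample argument, valid in any connected graph.

\begin{lemma}\label{lem:cycle}
Let $\cP$ be consistent. If $w(P)<\frac12w(Z)$ whenever a prescribed path $P$ is contained in a cycle $Z$, then $w$ strictly induces $\cP$.
\end{lemma}

\begin{proof}
Otherwise some geodesic is not prescribed. Let $Q$ be one with the fewest edges, and let $u,v$ be its ends. Suppose that a vertex $z\ne u,v$ lies on both $Q$ and $P_{u,v}$. By minimality, $z$ divides $Q$ into $P_{u,z}$ and $P_{z,v}$, so consistency gives $Q=P_{u,v}$, which is false. Hence $Q\cup P_{u,v}$ is a cycle, and the hypothesis gives $w(P_{u,v})<w(Q)$, a contradiction.
\end{proof}

\begin{definition}
Let $I_1,I_2,I_3$ be disjoint finite chains (totally ordered sets), possibly empty. A \emph{Ferrers signing} declares each pair of elements from different chains to be \emph{negative} or \emph{positive}, so that a negative pair stays negative when either element is decreased in its chain. Equivalently, a positive pair stays positive when either element is increased. A \emph{representation} is a map
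\[
 x:I_1\cup I_2\cup I_3\to(-1,1),
\]
strictly increasing on each chain, with $x(u)+x(v)<0$ for negative pairs and $x(u)+x(v)>0$ for positive pairs.
\end{definition}

\begin{lemma}\label{lem:three}
Either a Ferrers signing has a representation, or the chains can be renumbered so that there are elements $p_i<q_i$ of $I_i$ with $\{p_i,q_{i+1}\}$ negative and $\{q_i,p_{i+1}\}$ positive for $i=1,2,3$. In particular, a representation exists if one of the chains is empty.
\end{lemma}

The last assertion is the classical representation of difference graphs \cite{HPS}.

\begin{proof}
We use induction on the number of elements; with no elements there is nothing to prove. For each nonempty chain $I_i$, let $p_i$ and $q_i$ be its least and greatest elements.

Suppose that some $p_i$ lies in no positive pair. Delete it and apply induction. If the second alternative holds, we are done. Otherwise we have a representation $x$ of the remaining elements. Choose $\mu\in(0,1)$ larger than every $|x(v)|$, and extend the representation by $x(p_i)=-\mu$. If some $q_i$ lies in no negative pair, argue in the same way with $x(q_i)=\mu$.

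In the remaining case, monotonicity shows that every $p_i$ forms a positive pair with some $q_j$, $j\ne i$, and every $q_j$ forms a negative pair with some $p_k$, $k\ne j$. Number the chains so that $\{p_2,q_1\}$ is positive. The negative partner of $q_1$ cannot be $p_2$, so $I_3$ is nonempty and $\{q_1,p_3\}$ is negative. In the same way each sign forces the next:
\[
 \{p_3,q_2\}\text{ is positive},\quad
 \{q_2,p_1\}\text{ negative},\quad
 \{p_1,q_3\}\text{ positive},\quad
 \{q_3,p_2\}\text{ negative}.
\]
These are the six required signs. Finally, $\{p_i,p_{i+1}\}$ is negative because $\{p_i,q_{i+1}\}$ is, whereas $\{q_i,p_{i+1}\}$ is positive. Hence $p_i\ne q_i$.
\end{proof}

\section{Realizable systems and proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
A system with a twist is not strictly metrizable, by Lemma~\ref{lem:gaps}. Let $\cP$ be a consistent system with no twist. Let $A$ be the arm $P_{s,t}$, whatever its length, and let $B,C$ be the other arms.

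\medskip
\noindent\emph{Dividing the arms.}
For $u<v$ on $D\in\{B,C\}$, call $(u,v)$ a \emph{detour} if $P_{u,v}\ne uDv$. In that case $P_{u,v}$ contains $s$ and $t$, so it equals $uDsAtDv$. Taking subpaths shows that
\begin{equation}\label{eq:detour}
 \text{if $(u,v)$ is a detour, $u'\le u$, and $v\le v'$, then $(u',v')$ is a detour.}
\end{equation}
Put
\[
 D^-=\{u\in D:(u,t)\text{ is a detour}\},\qquad
 D^+=\{v\in D:(s,v)\text{ is a detour}\}.
\]
By \eqref{eq:detour}, $D^-$ is a prefix of $D$ containing $s$, $D^+$ is a suffix containing $t$, and every detour lies in $D^-\times D^+$. The two sets are disjoint, since for $u\in D^-$ the prescribed path $uDsAt$ contains $uDs$.

Call an internal vertex \emph{low} if it lies in $B^-\cup C^-$, \emph{high} if it lies in $B^+\cup C^+$, and \emph{central} otherwise. All internal vertices of $A$ are central. For every internal vertex $v$, on any arm,
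\begin{equation}\label{eq:low}
 v\text{ is low}\iff s\in P_{v,t},
 \qquad
 v\text{ is high}\iff t\in P_{s,v}.
\end{equation}

\medskip
\noindent\emph{Choosing the potentials.}
The central vertices form three chains, one on each arm. If $u,v$ is a cross pair of central vertices, then $P_{u,v}$ does not contain both $s$ and $t$, since otherwise $u$ would be low or high by \eqref{eq:low}. Declare the pair negative if $P_{u,v}=S(u,v)$ and positive if $P_{u,v}=T(u,v)$. This is a Ferrers signing, because $S(u,v)$ contains $S(u',v')$ for $u'\le u$ and $v'\le v$. As $\cP$ has no twist, Lemma~\ref{lem:three} gives a representation $x$. Set $X(v)=x(v)$ for every central $v$, and set $X_A(s)=-1$ and $X_A(t)=1$.

Next, for each $D\in\{B,C\}$, take the two chains $D^-\setminus\{s\}$ and $D^+\setminus\{t\}$, the second in reverse order. Declare a pair negative if it is a detour and positive otherwise. By \eqref{eq:detour} this is a Ferrers signing, so Lemma~\ref{lem:three} gives a representation $y$. Put $y(s)=y(t)=-1$. Since the pairs in $D^-\times D^+$ that involve $s$ or $t$ are detours, $y(u)+y(v)$ is negative for all detours and positive for all other pairs in $D^-\times D^+$. Set
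\[
 X_D(u)=-2+y(u)\quad(u\in D^-),\qquad
 X_D(v)=2-y(v)\quad(v\in D^+).
\]

These functions increase strictly along the arms, from $-1$ to $1$ on $A$ and from $-3$ to $3$ on $B$ and $C$. Low, central, and high vertices have values in $(-3,-1)$, $(-1,1)$, and $(1,3)$, respectively. Let $w$ be the weighting with these potentials. Then $w(A)=1$ and $w(B)=w(C)=3$, so every cycle has weight at least $4$.

\medskip
\noindent\emph{Applying the cycle test.}
Let $P=P_{u,v}$ be contained in a cycle $Z$. By Lemma~\ref{lem:cycle}, it suffices to prove that $w(P)<\frac12w(Z)$.

Suppose first that $u,v$ lie on a common arm. We show that $w(P)<2$. If they lie on $A$, then $P\subseteq A$ and $w(P)\le1$. So let $u<v$ on $D\in\{B,C\}$. If $(u,v)\notin D^-\times D^+$, then $P=uDv$, and $X_D(u)>-1$ or $X_D(v)<1$. Hence $w(P)<2$ by \eqref{eq:arm}. If $(u,v)\in D^-\times D^+$, put $\delta=\frac12(y(u)+y(v))$. The path $uDv$ has weight $2-\delta$, and the other arc $uDsAtDv$ of $A\cup D$ has weight $2+\delta$. By the choice of $y$, the prescribed one has weight $2-|\delta|<2$.

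Now suppose that $u,v$ is a cross pair. Then $Z$ is the union of their arms, and $P$ is $S(u,v)$ or $T(u,v)$. Let $P=S(u,v)$. Its subpaths $P_{s,u}$ and $P_{s,v}$ avoid $t$, so neither $u$ nor $v$ is high, and both potentials are less than $1$. If one of the vertices is low, its potential is less than $-1$, so $X(u)+X(v)<0$. If both are central, the same inequality holds by the choice of $x$. By \eqref{eq:cross}, $P$ is the strictly lighter arc of $Z$. Symmetrically, if $P=T(u,v)$, then neither vertex is low and $X(u)+X(v)>0$, so $P$ is again the strictly lighter arc.
\end{proof}

\begin{proposition}\label{prop:333}
Unit weights induce every consistent system on $\Theta_{3,3,3}$ that has a twist.
\end{proposition}

\begin{proof}
The arms are $D_i=s\,p_i\,q_i\,t$, and the six paths of the twist are
\[
 p_i\,s\,p_{i+1}\,q_{i+1}
 \quad\text{and}\quad
 q_i\,t\,q_{i+1}\,p_{i+1}
 \qquad(i=1,2,3).
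\]
Every pair of vertices other than $\{s,t\}$ lies on one of them, and $P_{s,t}$ is an arm. By consistency, every prescribed path has at most three edges. All cycles have six edges, so such a path is a geodesic for unit weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a\le2$, some arm has at most one internal vertex, so no system has a twist. Theorem~\ref{thm:twist} then shows that $\Theta_{a,b,c}$ is strictly metrizable, and hence metrizable. On $\Theta_{3,3,3}$, a consistent system is metrizable by Theorem~\ref{thm:twist} if it has no twist, and by Proposition~\ref{prop:333} if it has one. Proposition~\ref{prop:negative} gives the converse in both equivalences.
\end{proof}

\section{Concluding remarks}

The proof also shows how little separates the two notions on $\Theta_{3,3,3}$, and it produces small integer weights on every theta graph.

\begin{corollary}[the exceptional systems]
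Exactly six consistent systems on $\Theta_{3,3,3}$ are not strictly metrizable.
\end{corollary}

\begin{proof}
Such a system has a twist. By the proof of Proposition~\ref{prop:333}, it is determined by the cyclic order of the arms in the twist and by $P_{s,t}$, so there are at most six. The six numberings of the arms in the proof of Proposition~\ref{prop:negative} give six different systems with a twist.
\end{proof}

\begin{corollary}[integer realization]
Given a consistent system on a theta graph with $n$ vertices, one can find in polynomial time either a twist or a strictly inducing weighting with values in $\{1,\ldots,6n\}$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:three} deletes one element at a time until it finds the six elements of the second alternative or nothing is left. The three signings in the proof of Theorem~\ref{thm:twist} each have fewer than $n$ elements, so we may take $\mu=k/n$ when $k$ elements are present. All potentials are then multiples of $1/n$. Thus $2nw$ is integral, and its values are at most $6n$ because no arm has $w$-weight greater than $3$.
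\end{proof}

\end{document}
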